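\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,braket,booktabs,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dspec}{d_{\mathrm{spec}}}
\newcommand{\Uint}{\widehat U_\gamma^{\mathrm{int}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polar}{polar}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\ad}{ad}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Rates for Gauge-Covariant Non-Abelian Holonomy Estimation and Feed-Forward Correction}
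\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine, up to constant factors, how accurately the Wilczek--Zee holonomy of a loop of subspaces can be recovered from overlaps between $N$ equally spaced frames. Suppose that the loop has $s$ bounded derivatives and that overlaps between frames at most $r$ steps apart are known to accuracy $\epsilon\le1/N$. We construct an explicit, unitary, gauge-covariant estimator with error $O(N^{-\min(s,2r)}+N\epsilon)$, and prove that no estimator using these data does better in sufficiently large ambient dimension. For $r=1$ the construction is the usual product of polar factors. For loops analytic in a strip of half-width $a$, with all overlaps available, the optimal error is of order $N^{-1}e^{-aN}$ for the eigenvalues of the holonomy, but of order $N^{-2}e^{-aN/2}$ for the matrix itself when the rank is at least two. One estimator attains both rates. For $a<\pi$, a nonuniform grid raises the matrix exponent to $\pi a/(\pi+a)$, and no grid can raise it above $a$. The lower bounds are realised by phase ramps on a few time bins, and they also determine the optimal infidelity of feed-forward correction.
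\end{abstract}

\section{Introduction}

A quantum state carried around a closed control loop acquires a geometric phase~\cite{Berry}. When an $m$-dimensional subspace is carried around the loop, the phase becomes a unitary matrix, the Wilczek--Zee holonomy~\cite{WZ}
\begin{equation}
 U_\gamma=\mathcal P\exp\Bigl(-\oint_\gamma A\Bigr),\qquad A=\Phi^\dagger\dd\Phi ,
 \label{eq:WZ}
\end{equation}
where $\Phi$ is an orthonormal frame of the subspace. In a time-bin photonic qudit with mode mixing, this matrix distorts the logical operation and has to be estimated before it can be undone~\cite{Bruzzese}.

Calibration supplies finitely many frames $\Phi_k$, each in an arbitrary gauge, or only their overlaps $\Phi_k^\dagger\Phi_l$. Every frame costs a control setting and every overlap costs a comparison between two settings. This paper asks how much accuracy a given collection of overlaps can yield, and how to obtain it.

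\subsection{Relation to prior polar holonomy estimation}

Bruzzese~\cite{Bruzzese} estimates $U_\gamma$ by multiplying the adjoint polar factors of adjacent overlaps. The consistency theorem there gives error $O(N^{-1})$ for $C^2$ frames, and overlap errors of size $\epsilon$ add $O(N\epsilon)$. We keep the conventions of that work and use its estimator as the first step of ours. We replace the first-order guarantee by the best possible rate for each fixed overlap range. In particular, the polar product is rate-optimal for adjacent overlaps, and each further shell of overlaps is worth exactly two orders until the smoothness of the loop is exhausted.

\subsection{Scope and validity assumptions}

\begin{quote}
\textbf{Scope.} All results are worst-case statements for large $N$. Unless stated otherwise, the loop is smooth as a periodic function and is sampled on a uniform grid. Data errors are bounded but otherwise arbitrary. No numerical or experimental results are reported.
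\end{quote}

\subsection{Main contributions}

Table~\ref{tab:main} lists the main results. Each entry is attained by an explicit estimator and is also a lower bound for all estimators, however nonlinear or expensive. The last two rows exhibit an effect with no Abelian counterpart: uniform samples determine about twice as many digits of the eigenphases as of the matrix needed for correction. Proposition~\ref{prop:extra} shows that, for narrow strips, extra samples near the base point recover almost all of the difference.

\begin{table}[h]
\centering
\caption{Optimal worst-case errors from $N$ equally spaced frames, up to constant factors. The lower bounds hold in ambient dimension $d\ge m+2r+1$ for the first row and $d\ge m+1$ for the others.}
\label{tab:main}
\small
\begin{tabular}{lllll}
\toprule
Loop & Overlaps & Target & Optimal error & Theorems\\
\midrule
$s$ derivatives & range $r$, error $\epsilon\le1/N$ & matrix or spectrum & $N^{-\min(s,2r)}+N\epsilon$ & \ref{thm:local}, \ref{thm:barrier}\\
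analytic & all, exact & spectrum & $N^{-1}e^{-aN}$ & \ref{thm:analytic}, \ref{thm:analyticlower}\\
analytic & all, exact & matrix, $m\ge2$ & $N^{-2}e^{-aN/2}$ & \ref{thm:analytic}, \ref{thm:analyticlower}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Positioning relative to existing methods}

Polar transport is standard in the theory of Wannier functions~\cite{MV}. Its second-order accuracy is known; see Harland~\cite{Harland} and Zhang~\cite[Proposition~3.11]{Zhang}. Harland also gives gauge-covariant rules of order up to four. Lihm, Ghim, Hong and Park~\cite{Lihm} use higher-order finite differences of overlaps to compute Wannier centres in a Wannier gauge, and extrapolation of Berry phases is an established practice (see the references in~\cite{Zhang}). The idea that more distant overlaps raise the order is therefore not new. What is added here is a covariant construction of the full matrix for every $r$, its analysis at the minimal smoothness and with noise, and the proof that the order $2r$ cannot be exceeded.

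For analytic paths the closest result is that of Zhang~\cite{Zhang}. It recovers the parallel frame from Chebyshev samples at the geometric rate of polynomial interpolation, and it covers open paths. A companion paper on periodic families is announced there. For a loop of period $2\pi$ analytic in a strip of half-width $a$, the largest Bernstein ellipse in the strip gives the exponent $\operatorname{arsinh}(a/\pi)<a/\pi$. Ordinary trigonometric interpolation has exponent $a/2$. Our estimates go below the interpolation error, by a factor $N^{-1}$ for the matrix and by a factor $e^{-aN/2}$ for the spectrum.

Stengel and Spaldin~\cite{SS} obtained exponentially convergent Wannier centres and attributed the remaining error to the overlap of Wannier tails with their periodic images. The same aliasing mechanism underlies our spectral estimate. In the scalar setting it explains why the trapezoidal rule has twice the exponent of interpolation~\cite{TW}. Our lower bounds use the standard device of two inputs with identical data~\cite{IBC}. We know of no earlier matching bounds for holonomy estimation.

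\section{Notation and standing assumptions}

\subsection{Loops, frames, and overlaps}

A loop is a $2\pi$-periodic family $P(t)$ of rank-$m$ orthogonal projectors on $\mathbb C^d$. The symbol $\norm{\cdot}$ denotes the operator norm, $\norm{\cdot}_F$ the Frobenius norm, and $\skw X=(X-X^\dagger)/2$. For $K>0$, an integer $s\ge1$ and $a>0$, we use two classes of loops:
\begin{align*}
 \cC_s(K)&=\{P\in W^{s,\infty}:\ \norm{P^{(j)}(t)}\le K\text{ a.e. for }1\le j\le s\},\\
 \cA_a(K)&=\{P\text{ holomorphic on }|\mathrm{Im}\,z|<a:\ \norm{\dot P(z)}\le K\text{ there}\}.
\end{align*}
Put $h=2\pi/N$ and $t_k=kh$. Let $\Phi_k=\Phi_{k+N}$ be any orthonormal frame of $P(t_k)$, and write $M_{kl}=\Phi_k^\dagger\Phi_l$. \emph{Data of range $r$ and accuracy $\epsilon$} are matrices $\widetilde M_{kl}=\widetilde M_{k+N,l+N}$ with
\begin{equation}
 \norm{\widetilde M_{kl}-M_{kl}}\le\epsilon,\qquad 1\le l-k\le r .
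\end{equation}
The holonomy $U_\gamma$ is always expressed in the base frame $\Phi_0$.

\subsection{Estimators and error measures}

An estimator is any map from the data to $U(m)$. Its worst-case error is the supremum over loops in the class, choices of frames and admissible data. The matrix error is $\norm{\widehat U-U_\gamma}$. The spectral error is
\begin{equation}
 \dspec(\widehat U,U_\gamma)=\min_{G\in U(m)}\norm{\widehat U-G^\dagger U_\gamma G}.
\end{equation}
By the Bhatia--Davis theorem~\cite{BD}, this equals the largest displacement of an eigenvalue under the best matching of the two spectra. We use only that $\dspec$ obeys the triangle inequality and that
\begin{equation}
 m^{-1}|\Tr U_1-\Tr U_2|\le\dspec(U_1,U_2)\le\norm{U_1-U_2}.
 \label{eq:dspec}
\end{equation}

\subsection{Standing assumptions}

The positive constants $c$, $C$, $N_0$, and those implied by $O(\cdot)$, depend only on $m$, $K$ and either $(r,s)$ or $a$. They do not depend on $N$, $\epsilon$, $d$ or the loop. We assume $N\ge N_0$ throughout, and write $f\asymp g$ for $cg\le f\le Cg$.

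\section{Subspace transport and variation of the holonomy}

\subsection{The parallel frame}

Kato's parallel frame~\cite{Kato} is the solution of $\dot\Psi=\dot P\Psi$ with $\Psi(0)=\Phi_0$. It satisfies
\begin{equation}
 \Psi^\dagger\Psi=I,\qquad \Psi\Psi^\dagger=P,\qquad \Psi^\dagger\dot\Psi=0,\qquad \Psi(t+2\pi)=\Psi(t)U_\gamma .
 \label{eq:parallel}
\end{equation}
The last identity agrees with \eqref{eq:WZ}, because $\Psi=\Phi U$ for a smooth periodic frame $\Phi$ gives $\dot U=-A_tU$, where $A_t=\Phi^\dagger\dot\Phi$.

\subsection{First variation}

The next lemma is the familiar curvature formula for the variation of a holonomy, with a remainder suited to our purposes. Its linear term contains no derivative of the perturbation.

\begin{lemma}[Variation of the holonomy]
\label{lem:variation}
Let $P$ be a $C^1$ loop with $\norm{\dot P}\le K$. Let $E$ be Hermitian, periodic and $C^1$, with $\sup\norm E\le1/8$ and
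\[
 \Delta(E):=\int_0^{2\pi}\norm E\,(\norm E+\norm{\dot E})\,\dd t\le1 .
\]
Let $Q(t)$ be the spectral projector of $P(t)+E(t)$ for the eigenvalues above $1/2$. The holonomy of $Q$ in an orthonormal frame $\widetilde\Phi_0$ of $Q(0)$ is
\begin{equation}
 Z^{-1}U_\gamma\bigl[I+L(E)+O(\Delta(E))\bigr]Z,\qquad
 L(E):=\int_0^{2\pi}\Psi^\dagger[\dot P,E]\Psi\,\dd t ,
 \label{eq:variation}
\end{equation}
where $Z=\Phi_0^\dagger\widetilde\Phi_0$.
\end{lemma}

\begin{proof}
The Riesz formula gives
\[
 Q-P=\frac1{2\pi\ii}\oint_{|z-1|=1/2}(z-P-E)^{-1}E\,(z-P)^{-1}\dd z .
\]
Hence $\norm{Q-P}\le4\norm E\le1/2$, so $Q$ has rank $m$. The same formula gives $\dot Q-\dot P=O(\norm E+\norm{\dot E})$ and $(I-P)QP=(I-P)EP+O(\norm E^2)$. Define $\Xi=(I-P)(Q-P)\Psi(\Psi^\dagger Q\Psi)^{-1}$. The columns of $\Psi+\Xi=Q\Psi(\Psi^\dagger Q\Psi)^{-1}$ span the range of $Q$, and
\[
 \Psi^\dagger\Xi=0,\qquad \Xi=(I-P)E\Psi+O(\norm E^2),\qquad \dot\Xi=O(\norm E+\norm{\dot E}).
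\]
A section $(\Psi+\Xi)\Gamma$ is parallel when its derivative is annihilated by $(\Psi+\Xi)^\dagger$. Since $\Psi^\dagger\dot\Xi=-\dot\Psi^\dagger\Xi$, this condition reads
\[
 (I+\Xi^\dagger\Xi)\dot\Gamma=(\dot\Psi^\dagger\Xi-\Xi^\dagger\dot\Psi-\Xi^\dagger\dot\Xi)\Gamma .
\]
Using $(I-P)\dot\Psi=\dot\Psi=\dot P\Psi$, we obtain
\[
 \dot\Gamma=\bigl(\Psi^\dagger[\dot P,E]\Psi+O(\norm E^2+\norm E\norm{\dot E})\bigr)\Gamma .
\]
The norm of this generator has integral $O(\Delta^{1/2})$. With $\Gamma(0)=I$, the Dyson series therefore gives $\Gamma(2\pi)=I+L(E)+O(\Delta)$. Finally, $\widetilde\Phi_0=(\Phi_0+\Xi(0))Z$ and $(\Psi+\Xi)(2\pi)=(\Phi_0+\Xi(0))U_\gamma$, so the holonomy is $Z^{-1}U_\gamma\Gamma(2\pi)Z$.
\end{proof}

\section{Discrete holonomy estimation from overlaps of finite range}

The polar rule chooses the forward transport $T_k$ so that $M_{k,k+1}T_k$ is Hermitian. The anti-Hermitian part of this matrix is the current across the link $(k,k+1)$ for the nearest-neighbour lattice Laplacian. Our estimator drives to zero the corresponding current of the Laplacian of order $2r$.

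\subsection{Weights}

We use the classical series~\cite{Lehmer}
\begin{equation}
 \xi^2=\sum_{n\ge1}\alpha_n(2-2\cos\xi)^n,\qquad \alpha_n=\frac{2}{n^2\binom{2n}{n}},\qquad|\xi|\le\pi .
 \label{eq:arcsin}
\end{equation}
The central-difference weights $w_1,\dots,w_r$ are defined by truncating it:
\begin{equation}
 \sum_{n=1}^r w_n(2-2\cos n\xi)=\sum_{n=1}^r\alpha_n(2-2\cos\xi)^n=\xi^2+O(\xi^{2r+2}).
 \label{eq:weights}
\end{equation}
We set $w_n=0$ for $n>r$. For example, $w_1=1$ when $r=1$, and $(w_1,w_2)=(4/3,-1/12)$ when $r=2$.

\begin{lemma}[Diagonal dominance]
\label{lem:dominance}
Let $c_\nu=\sum_n w_n\max(n-|\nu|,0)$ for $\nu\in\mathbb Z$. For every $r$,
\[
 0<c_0<2,\qquad c_0-\sum_{\nu\ne0}|c_\nu|\ge4\ln2-\frac{\pi^2}4>0.3 .
\]
\end{lemma}

\begin{proof}
Divide \eqref{eq:weights} by $2-2\cos\xi$. The Fej\'er kernel identity gives
\[
 \sum_\nu c_\nu e^{\ii\nu\xi}=\sum_{n=1}^r\alpha_n(2-2\cos\xi)^{n-1}.
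\]
The $\nu$th Fourier coefficient of $(2-2\cos\xi)^{n-1}$ is $(-1)^\nu\binom{2n-2}{n-1+\nu}$. Therefore
\[
 c_0=\sum_{n=1}^r\alpha_n\binom{2n-2}{n-1}=\sum_{n=1}^r\frac1{n(2n-1)},\qquad
 \sum_\nu|c_\nu|=\sum_{n=1}^r\alpha_n4^{n-1}.
\]
As $r\to\infty$ these increase to $2\ln2$ and, by \eqref{eq:arcsin} at $\xi=\pi$, to $\pi^2/4$. Since $2\binom{2n-2}{n-1}\le4^{n-1}$ for $n\ge2$, the quantity $2c_0-\sum_\nu|c_\nu|$ is nonincreasing in $r$. It is thus at least its limit.
\end{proof}

\subsection{The estimator and its gauge covariance}

For unitary links $T_k$, write $T_{l\leftarrow j}=T_{l-1}\cdots T_j$, with $T_{j\leftarrow j}=I$. The current across link $k$ is
\begin{equation}
 J_k(T)=\skw\sum_{j\le k<l}w_{l-j}\,T_{k\leftarrow j}\,\widetilde M_{jl}\,T_{l\leftarrow k}.
 \label{eq:current}
\end{equation}
Start from the polar links $T_k=\polar(\widetilde M_{k,k+1})^\dagger$, where $\polar(M)=M(M^\dagger M)^{-1/2}$. A \emph{sweep} updates all links simultaneously by
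\begin{equation}
 T_k\ \longmapsto\ T_k\exp\bigl(-\tfrac12J_k(T)\bigr).
 \label{eq:sweep}
\end{equation}
After $\lceil20r\ln N\rceil$ sweeps, set
\begin{equation}
 \widehat U_\gamma^{(r)}=T_{N-1}\cdots T_1T_0 .
\end{equation}
For $r=1$ the polar links already have zero current, so $\widehat U_\gamma^{(1)}$ is the estimator of Ref.~\cite{Bruzzese}.

\begin{proposition}[Gauge covariance]
\label{prop:covariance}
The links are unitary after every sweep. If $\widetilde M_{kl}\mapsto G_k^\dagger\widetilde M_{kl}G_l$ for any sequence $(G_k)_{k\in\mathbb Z}$ in $U(m)$, periodic or not, then at every stage $T_k\mapsto G_{k+1}^\dagger T_kG_k$. Consequently $\widehat U_\gamma^{(r)}\mapsto G_N^\dagger\widehat U_\gamma^{(r)}G_0$.
\end{proposition}

\begin{proof}
The polar links transform in this way by uniqueness of the polar decomposition. If the links do, then every term of \eqref{eq:current} is conjugated by $G_k$. Hence $J_k\mapsto G_k^\dagger J_kG_k$, and \eqref{eq:sweep} preserves the transformation law. Unitarity is preserved because $J_k$ is anti-Hermitian.
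\end{proof}

\subsection{Convergence under partition refinement}

Exact parallel transport carries almost no current. The following lemma, proved in Appendix~\ref{app:residual}, obtains $q+1$ powers of $h$ from only $q$ derivatives.

\begin{lemma}[Current of the parallel frame]
\label{lem:residual}
Let $P\in\cC_s(K)$ and $q=\min(s,2r)$. For every $k$,
\[
 \Bigl\lVert\skw\sum_{j\le k<l}w_{l-j}\Psi(t_j)^\dagger\Psi(t_l)\Bigr\rVert\le Ch^{q+1}.
\]
\end{lemma}

\begin{theorem}[Convergence at finite range]
\label{thm:local}
Let $P\in\cC_s(K)$, and let the data have range $r$ and accuracy $\epsilon\le1/N$. Then $\widehat U_\gamma^{(r)}$ is well defined and
\begin{equation}
 \norm{\widehat U_\gamma^{(r)}-U_\gamma}\le C\bigl(N^{-\min(s,2r)}+N\epsilon\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:covariance} with $G_k=\Phi_k^\dagger\Psi(t_k)$, so that $G_0=I$ and $G_N=U_\gamma$. In the new gauge the frames are $\Psi(t_k)$, and the product of the final links is $U_\gamma^\dagger\widehat U_\gamma^{(r)}$. Write $T_k=I+Y_k$ and $x=\sup_k\norm{Y_k}$. By telescoping, the error is at most $Nx$ for the final links. It suffices to show that finally $x\le C\rho$, where $\rho=h^{q+1}+\epsilon$ and $q=\min(s,2r)$.

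In this gauge every datum is $I+O(h)$. The polar factors therefore exist, and initially $x=O(h)$. For general unitary links,
\[
 T_{k\leftarrow j}\widetilde M_{jl}T_{l\leftarrow k}=\widetilde M_{jl}+\sum_{n=j}^{l-1}Y_n+O\bigl(x(x+h)\bigr),
\]
and unitarity gives $\skw Y_n=Y_n+O(x^2)$. Exactly $\max(n-|\nu|,0)$ runs of $n$ consecutive links contain both link $k$ and link $k+\nu$. With Lemma~\ref{lem:residual}, this yields
\[
 J_k(T)=\sum_\nu c_\nu Y_{k+\nu}+O\bigl(\rho+x(x+h)\bigr).
\]
A sweep thus replaces $Y_k$ by
\[
 \bigl(1-\tfrac12c_0\bigr)Y_k-\tfrac12\sum_{\nu\ne0}c_\nu Y_{k+\nu}+O\bigl(\rho+x(x+h)\bigr).
\]
By Lemma~\ref{lem:dominance}, the new value of $x$ satisfies $x^+\le0.85x+C_1x(x+h)+C_1\rho$ for a constant $C_1$.

Put $\delta=1/(40C_1)$. For $N\ge N_0$, the numbers $h$ and $10C_1\rho$ and the initial $x$ are all at most $\delta$. By induction $x$ stays at most $\delta$, and $x^+\le0.9x+C_1\rho$. After $n$ sweeps, $x\le C(0.9)^nh+10C_1\rho$. For $n\ge20r\ln N$ we have $(0.9)^n\le N^{-2r}$, and hence $x\le C\rho$.
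\end{proof}

The estimator uses neither $s$ nor $K$. It adapts to whatever smoothness the loop has, up to order $2r$.

\begin{remark}[Open paths]
Let $P$ be a $W^{s,\infty}$ path on an interval. Reparametrise it by a fixed smooth nondecreasing map from $\mathbb R$ onto the interval that is constant for $t\le0$ and for $t\ge2\pi$. This leaves the transport unchanged and gives a path with $s$ bounded derivatives on $\mathbb R$. The proof then applies with $G_N=\Phi_N^\dagger\Psi(t_N)$, the exact transport between the end frames. Open paths, and loops with a corner at the base point, therefore obey the same rate on the resulting partition.
\end{remark}

\section{Holonomy estimation for analytic loops}

\subsection{The interpolating estimator}

Let $\widetilde P$ be the trigonometric interpolant of the projectors $\Phi_k\Phi_k^\dagger$, with the highest mode taken as a cosine when $N$ is even. It is Hermitian. Let $Q$ be its spectral projector for the eigenvalues above $1/2$, and define $\Uint$ as the holonomy of $Q$ in the frame $\Phi_0$.

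This estimate is unitary. It is gauge-covariant because it depends only on the projectors and on $\Phi_0$. It is also a function of the overlaps alone: a factorisation of the block Gram matrix $(M_{kl})$ recovers the frames up to a common isometry, which does not affect the result.

\subsection{Convergence of the matrix and of its spectrum}

The interpolation error is $O(N^{-1}e^{-aN/2})$. It oscillates rapidly, and its leading effect on the holonomy is a small change of base frame.

\begin{theorem}[Convergence for analytic loops]
\label{thm:analytic}
Let $P\in\cA_a(K)$. There is an anti-Hermitian $X$ with $\norm X\le CN^{-2}e^{-aN/2}$ such that
\begin{equation}
 \Uint=e^XU_\gamma e^{-X}+O(N^{-1}e^{-aN}).
 \label{eq:conjugation}
\end{equation}
In particular,
\begin{equation}
 \norm{\Uint-U_\gamma}\le CN^{-2}e^{-aN/2},\qquad \dspec(\Uint,U_\gamma)\le CN^{-1}e^{-aN}.
\end{equation}
\end{theorem}

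\begin{proof}
Write $F[n]$ for the Fourier coefficients of a periodic function $F$, and put $F^\sharp(z)=F(\bar z)^\dagger$. If $F$ is holomorphic with $\norm F_F\le C$ in the strip, Parseval's identity on horizontal lines gives
\begin{equation}
 \sum_ne^{2a|n|}\norm{F[n]}_F^2\le2C^2 .
 \label{eq:hardy}
\end{equation}

\emph{Step 1: the interpolation error.} In the strip, $P$ is idempotent of rank $m$, so $\dot P=\dot PP+P\dot P$ has rank at most $2m$. By \eqref{eq:hardy}, $\norm{P[n]}_F\le b_ne^{-a|n|}/|n|$ for $n\ne0$, with $\sum b_n^2\le C$. The aliasing formula for $E=\widetilde P-P$ is
\begin{equation}
 E(t)=\sum_{l\ne0}\ \sum_{|n|\le N/2}\chi_nP[n+lN]\bigl(e^{\ii nt}-e^{\ii(n+lN)t}\bigr),
 \label{eq:alias}
\end{equation}
where $\chi_n=1/2$ if $|n|=N/2$ and $\chi_n=1$ otherwise. Here $|n+lN|\ge|l|N/2\ge|n|$. Hence
\begin{equation}
 \sum_n\norm{E[n]}\le CN^{-1}e^{-aN/2},\qquad \sup\norm{\dot E}\le Ce^{-aN/2},\qquad \Delta(E)\le CN^{-1}e^{-aN}.
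 \label{eq:Ebounds}
\end{equation}
Since $E(0)=0$, Lemma~\ref{lem:variation} gives $\Uint=U_\gamma(I+L(E))+O(N^{-1}e^{-aN})$.

\emph{Step 2: a periodic frame.} Write $U_\gamma=e^{2\pi\ii\Theta}$ with $\Theta$ Hermitian and $\norm\Theta\le1/2$. The frame $\Psi$ extends holomorphically to the strip, where $\norm\Psi\le e^{aK}$ by Gr\"onwall's inequality on vertical lines. By \eqref{eq:parallel}, $\Omega(z)=\Psi(z)e^{-\ii\Theta z}$ is periodic, and it is bounded in the strip. Then
\[
 L(E)=\int_0^{2\pi}e^{-\ii\Theta t}f(t)e^{\ii\Theta t}\dd t,\qquad f=\Omega^\dagger[\dot P,E]\Omega ,
\]
with $f$ periodic and anti-Hermitian.

\emph{Step 3: the Fourier coefficients of $f$.} We claim that
\begin{equation}
 \sum_\nu\norm{f[\nu]}\le CN^{-1}e^{-aN/2},\qquad \norm{f[\nu]}\le CN^{-1}e^{-aN+a|\nu|}.
 \label{eq:fbounds}
\end{equation}
The first bound follows from \eqref{eq:Ebounds}, because the coefficients of $\Omega$ and $\dot P$ are $O(e^{-a|n|})$. For the second, fix unit vectors $x,y\in\mathbb C^m$. Then $x^\dagger fy=\Tr(gE)$ with $g=[\Omega yx^\dagger\Omega^\sharp,\dot P]$. This function is periodic, holomorphic, bounded and of rank at most two. Thus $\norm{g[n]}_F\le b_n'e^{-a|n|}$ with $\sum(b_n')^2\le C$. By \eqref{eq:alias},
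\[
 x^\dagger f[\nu]y=\sum_{l\ne0}\ \sum_{|n|\le N/2}\chi_n\Tr\bigl\{(g[\nu-n]-g[\nu-n-lN])\,P[n+lN]\bigr\}.
\]
In each product, the absolute values of the two Fourier indices add up to at least $|l|N-|\nu|$. Also $1/|n+lN|\le2/N$. The Cauchy--Schwarz inequality in $n$ bounds the inner sum by $CN^{-1}e^{-a|l|N+a|\nu|}$, and summing over $l$ proves the claim.

\emph{Step 4: nonresonant modes act by conjugation.} The map $\ad_\Theta=[\Theta,\cdot\,]$ has norm at most one. Define a periodic function $Y$ by
\[
 Y[\nu]=-\ii(\nu-\ad_\Theta)^{-1}f[\nu]\quad(|\nu|\ge2),\qquad Y[\nu]=0\quad(|\nu|\le1).
\]
Then $\norm{Y[\nu]}\le2\norm{f[\nu]}/|\nu|$ for $|\nu|\ge2$, and
\[
 \dot Y-\ii[\Theta,Y]=\sum_{|\nu|\ge2}f[\nu]e^{\ii\nu t}.
\]
The function $-Y^\dagger$ solves the same equation and also lacks the modes $|\nu|\le1$, so it equals $Y$. Put $X=Y(0)$. Use the first bound of \eqref{eq:fbounds} for $|\nu|\ge N/4$ and the second for $|\nu|<N/4$. This gives
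\[
 \norm X\le CN^{-2}e^{-aN/2}+CN^{-1}e^{-3aN/4}\le CN^{-2}e^{-aN/2}.
\]
The modes $|\nu|\ge2$ contribute the derivative of $e^{-\ii\Theta t}Ye^{\ii\Theta t}$ to the integrand of $L(E)$. The other three modes are $O(N^{-1}e^{-aN})$ by \eqref{eq:fbounds}. Therefore
\begin{equation}
 L(E)=U_\gamma^\dagger XU_\gamma-X+O(N^{-1}e^{-aN}).
 \label{eq:Lfinal}
\end{equation}
Thus $\Uint=U_\gamma+[X,U_\gamma]+O(N^{-1}e^{-aN})$. Since $\norm X^2=O(N^{-4}e^{-aN})$, this proves \eqref{eq:conjugation}.
\end{proof}

No gap between eigenphases is assumed, so the bounds hold uniformly through degeneracies. For $m=1$ the conjugation is trivial and the faster rate applies to the holonomy itself.

\subsection{Extra samples near the base point}

The matrix $X$ is a boundary term at $t=0$. Sampling more densely there suppresses it.

\begin{proposition}[A nonuniform grid]
\label{prop:extra}
Sample at $n\ge N_0$ equally spaced points and at $k=\lceil an/\pi\rceil$ further distinct points $\tau_j\in(0,2\pi/n)$. Put $N=n+k$. Two loops in $\cA_a(K)$ that agree at these points have holonomies, in a common base frame, differing in norm by at most
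\begin{equation}
 Cne^{-an}\le CN\exp\Bigl(-\frac{\pi a}{\pi+a}N\Bigr).
\end{equation}
The holonomy of any loop in the class that fits the samples is therefore an estimate with this accuracy.
\end{proposition}

\begin{proof}
Let $E$ be the difference of the two loops, and put
\[
 B(z)=\prod_{j=1}^k\tanh\frac{\pi(z-\tau_j)}{4a}\,\tanh\frac{\pi(z-2\pi-\tau_j)}{4a}.
\]
Then $|B|\le1$ in the strip, $|B|=1$ on its boundary, and $|B|\to1$ as $|\mathrm{Re}\,z|\to\infty$. Write $E(z)=\sin(nz/2)H(z)$. The quotient $H/B$ is holomorphic and bounded, because $E$ is bounded, periodic and zero at all the nodes. On the boundary, $|\sin(nz/2)|\ge\sinh(an/2)$. The maximum principle for bounded functions in a strip gives
\[
 \norm{H(z)}\le Ce^{-an/2}|B(z)| .
\]
On the real axis, therefore, $E=O(e^{-an/2})$, and Cauchy's estimate gives $\Delta(E)\le Cne^{-an}$.

For $0\le y\le a$ we have $\tan(\pi y/4a)\le e^{-\pi(a-y)/(2a)}$. Indeed, both sides equal one at $y=a$, and the logarithmic derivative of the left side is at least $\pi/(2a)$. Since $\tau_j=O(1/n)$, it follows that for $z=\pm\ii y$ and $z=2\pi\pm\ii y$,
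\[
 |B(z)|\le(1+C/n)^ke^{-k\pi(a-y)/(2a)}\le Ce^{-n(a-y)/2}.
\]
Now $L(E)$ is a combination of the two integrals of $e^{\pm\ii nz/2}\Psi^\sharp[\dot P,H]\Psi$ over $[0,2\pi]$. Deform each path to the other three sides of the rectangle of height $\pm a'$, and let $a'\uparrow a$. On all three sides the integrand is then $O(e^{-an})$. Lemma~\ref{lem:variation} and $N\le n(1+a/\pi)+1$ complete the proof.
\end{proof}

This exponent exceeds $a/2$ whenever $a<\pi$. The proposition concerns exact data, and we claim neither efficiency nor noise stability for the associated estimator.

\section{Time-bin examples and lower bounds}
\label{sec:lower}

If two loops can produce the same data, every estimator errs on one of them by at least half the distance between their holonomies. We construct such pairs from time bins $\ket0,\ket1,\dots$.

\subsection{Phase ramps}

For positive periodic weights $p_n(t)$ with sum one, consider
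\begin{equation}
 u(t)=\sum_n\sqrt{p_n(t)}\,e^{\ii nt}\ket n .
 \label{eq:ramp}
\end{equation}
Complete $u$ to a frame with $m-1$ further, stationary bins. Since $\braket{u|\dot u}=\ii\sum_nnp_n$, the holonomy is
\[
 \diag(e^{-\ii\vartheta},1,\dots,1),\qquad \vartheta=\int_0^{2\pi}\sum_nnp_n\,\dd t .
\]
By \eqref{eq:dspec}, two such loops whose phases differ by $\delta\vartheta\in[-\pi,\pi]$ are at spectral distance at least $2|\delta\vartheta|/(\pi m)$.

If the weights are constant and $p_n\le2\eta$ for $n\ge1$, each derivative of the projector is $O(\sqrt\eta)$, on the real axis and in the strip. We fix $\eta\in(0,1/4)$ so small that the constant-weight loops below lie in $\cC_s(K/2)$ or $\cA_a(K/2)$, as appropriate. The \emph{reference loop} has two bins, with $p_1=\eta$ and $p_0=1-\eta$.

\subsection{The order barrier}

\begin{theorem}[Lower bound at finite range]
\label{thm:barrier}
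Let $d\ge m+2r+1$. Every estimator using data of range $r$ and accuracy $\epsilon\ge0$ has worst-case spectral error, and hence matrix error, at least
\begin{equation}
 c\bigl(N^{-\min(s,2r)}+\min(1,N\epsilon)\bigr)
\end{equation}
on $\cC_s(K)$.
\end{theorem}

\begin{proof}
We give one pair of loops for each of three obstructions.

\emph{Range.} Define real numbers $\zeta_n$ by
\[
 \sum_{n=0}^{2r+1}\zeta_nz^n=(z-1)\prod_{j=1}^r(z^2-2z\cos jh+1).
\]
Then $\sum\zeta_n=0$ and $\sum|\zeta_n|\le2\cdot4^r$. Let $\bar p_n=\eta$ for $1\le n\le2r+1$ and $\bar p_0=1-(2r+1)\eta$, with $\eta\le1/(2r+2)$. Take the constant weights $p_n^\pm=\bar p_n\pm\lambda\zeta_n$, where $\lambda=4^{-r-1}\eta$. For constant weights,
\[
 \braket{u(t_k)|u(t_{k+j})}=\sum_np_ne^{\ii njh}.
\]
The polynomial vanishes at $z=e^{\ii jh}$ for $1\le j\le r$, so the two loops have exactly the same overlaps of range $r$. Its derivative at $z=1$ gives
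\[
 \delta\vartheta=4\pi\lambda\sum_nn\zeta_n=4\pi\lambda\prod_{j=1}^r(2-2\cos jh)\asymp N^{-2r}.
\]

\emph{Smoothness.} Compare the reference loop with the two-bin loop $p_1(t)=\eta+\lambda N^{-s}(1-\cos Nt)$. The added term and its first $s$ derivatives are $O(\lambda)$, so this loop lies in $\cC_s(K)$ for a small constant $\lambda>0$. The sampled frames coincide, and $\delta\vartheta=2\pi\lambda N^{-s}$.

\emph{Noise.} Compare the reference loop with the two-bin loop $p_1=\eta+\lambda$, where $\lambda=\min(\eta,\epsilon/(rh))$. Their overlaps of range $r$ differ by at most $\lambda rh\le\epsilon$. The exact overlaps of one are thus admissible data for the other, and $\delta\vartheta=2\pi\lambda\asymp\min(1,N\epsilon)$.

The largest of the three bounds is at least a third of their sum.
\end{proof}

The first pair consists of trigonometric polynomials of fixed degree. The barrier at order $2r$ therefore persists even for analytic loops.

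\subsection{Analytic loops and a minimal non-Abelian example}

\begin{theorem}[Lower bounds for analytic loops]
\label{thm:analyticlower}
Let $d\ge m+1$, and give the estimator the exact sampled frames.
\begin{enumerate}
\item[(i)] For any $N$ sample points, including the base point, the worst-case spectral error on $\cA_a(K)$ is at least $cN^{-1}e^{-aN}$.
\item[(ii)] For $m\ge2$ and $N$ equally spaced points, the worst-case matrix error on $\cA_a(K)$ is at least $cN^{-2}e^{-aN/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let the points be $\tau_1,\dots,\tau_N$. Let $\omega(t)$ be the multiple of $\prod_j\sin^2((t-\tau_j)/2)$ with mean one. It is a nonnegative trigonometric polynomial of degree $N$, so $|\omega[n]|\le1$. In the strip, $|\omega|\le Ce^{aN}$ and $|\dot\omega|\le CNe^{aN}$. Take two bins with
\[
 p_1=\eta+\lambda N^{-1}e^{-aN}\omega .
\]
The projector depends holomorphically on $p_1$ near $\eta$, so this loop is in $\cA_a(K)$ for a small constant $\lambda>0$. Its samples are those of the reference loop, and $\delta\vartheta=2\pi\lambda N^{-1}e^{-aN}$.

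(ii) It suffices to treat $m=2$ and $d=3$, and then add stationary bins. For a real periodic function $\varphi$, take the frame $(u,v)$ given by
\begin{gather*}
 u=\sqrt{1-\eta}\,\ket0+\sqrt\eta\,e^{\ii t}\ket1,\qquad
 u_\perp=-\sqrt\eta\,\ket0+\sqrt{1-\eta}\,e^{\ii t}\ket1,\\
 v=\cos\varphi\,\ket2+\sin\varphi\;u_\perp .
\end{gather*}
With $\beta=\sqrt{\eta(1-\eta)}$, its connection is
\begin{equation}
 A_t=\ii\begin{pmatrix}\eta&\beta\sin\varphi\\ \beta\sin\varphi&(1-\eta)\sin^2\varphi\end{pmatrix}.
\end{equation}
For $\varphi=0$ this is the reference loop, whose holonomy is diagonal. For the second loop, put $n_1=\lfloor N/2\rfloor$, $n_2=N-n_1$ and
\[
 \varphi(t)=\delta(\sin n_1t+\sin n_2t),\qquad\delta=\lambda N^{-1}e^{-aN/2}.
\]
Both $\varphi$ and $\dot\varphi$ are $O(\lambda)$ in the strip, so the loop is in $\cA_a(K)$ for a small constant $\lambda>0$. Since $n_1+n_2=N$, we have $\varphi(t_k)=0$, and the sampled frames coincide.

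The equation $\dot U=-A_tU$ with $U(0)=I$ gives $U_{22}=1+O(\delta)$ and $\dot U_{12}=-\ii\eta U_{12}-\ii\beta\varphi+O(\delta^2)$. Moreover,
\[
 \int_0^{2\pi}e^{\ii\eta t}\sin nt\,\dd t=(1-e^{2\pi\ii\eta})\frac n{n^2-\eta^2}.
\]
Therefore
\begin{equation}
 |U_{12}(2\pi)|=2\beta\delta\sin(\pi\eta)\sum_{j=1}^2\frac{n_j}{n_j^2-\eta^2}+O(\delta^2)\ge cN^{-2}e^{-aN/2}.
 \label{eq:offdiag}
\end{equation}
The two holonomies differ in norm by at least this amount.
\end{proof}

\section{Stability and attainable accuracy}

\subsection{Errors in the overlaps}

For fixed $\epsilon$, refinement eventually increases the error. Put $q=\min(s,2r)$ and let $d\ge m+2r+1$. By Theorems~\ref{thm:local} and~\ref{thm:barrier}, for small $\epsilon$ the least worst-case error over all estimators and all $N\ge N_0$ is of order
\begin{equation}
 \epsilon^{q/(q+1)},\qquad\text{attained at }N\asymp\epsilon^{-1/(q+1)}.
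\end{equation}
Balancing the two bounds of Ref.~\cite{Bruzzese} gives $\epsilon^{1/2}$. For smooth loops the true limit is $\epsilon^{2/3}$ with adjacent overlaps and $\epsilon^{4/5}$ with range two.

\subsection{Errors in the frames}

The term $N\epsilon$ is unavoidable when each overlap may be wrong independently. It is absent when the errors come from the frames.

\begin{proposition}[Stability under frame errors]
Let $P\in\cA_a(K)$, and compute $\Uint$ from orthonormal frames $\widetilde\Phi_k$ with $\norm{\widetilde\Phi_k-\Phi_k}\le\epsilon$. If $N\epsilon^2\le c$, then
\[
 \norm{\Uint-U_\gamma}\le C\bigl(N^{-2}e^{-aN/2}+\epsilon+N\epsilon^2\bigr).
\]
\end{proposition}

\begin{proof}
The interpolant is now $P+E+D$, where $E$ is as in \eqref{eq:alias} and $D$ interpolates the projector errors. These have Frobenius norm at most $2\sqrt m\,\epsilon$. The discrete Parseval identity gives $\sum_{|n|\le N/2}\norm{D[n]}_F^2\le4m\epsilon^2$. Hence $\sup\norm D\le C\sqrt N\epsilon$, and the $L^2$ norms of $D$ and $\dot D$ are $O(\epsilon)$ and $O(N\epsilon)$. With \eqref{eq:Ebounds}, we get $L(D)=O(\epsilon)$ and $\Delta(E+D)\le C(N^{-1}e^{-aN}+N\epsilon^2)$. Apply Lemma~\ref{lem:variation} with $Z=I+O(\epsilon)$, and bound $L(E)$ by \eqref{eq:Lfinal}.
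\end{proof}

\section{Feed-forward correction on the logical subspace}

Let $V$ be the intended gate. Following Ref.~\cite{Bruzzese}, an effective operation $U_\gamma V$ is corrected by applying $\widehat U^\dagger$ on the left, and $VU_\gamma$ by applying it on the right. In both cases the gate fidelity is $F=m^{-2}|\Tr(U_\gamma^\dagger\widehat U)|^2$.

\begin{proposition}[Optimal correction infidelity]
Let $m\ge2$, with $d$ as in Table~\ref{tab:main}. From $N$ equally spaced frames, the least worst-case value of $1-F$ is of order
\[
 \bigl(N^{-\min(s,2r)}+N\epsilon\bigr)^2
\]
on $\cC_s(K)$ with data of range $r$ and accuracy $\epsilon\le1/N$. On $\cA_a(K)$ with all overlaps known exactly, it is of order $N^{-4}e^{-aN}$.
\end{proposition}

\begin{proof}
For $W\in U(m)$,
\begin{equation}
 1-m^{-2}|\Tr W|^2=m^{-1}\min_{z\in\mathbb C}\norm{W-zI}_F^2\le\norm{W-I}^2 .
 \label{eq:fidelity}
\end{equation}
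Theorems~\ref{thm:local} and~\ref{thm:analytic} then give the upper bounds.

The quantity $\sqrt{1-F}$ is the trace distance between the Choi states of the two unitaries, so it obeys the triangle inequality. It suffices to evaluate \eqref{eq:fidelity} at $W=U_1^\dagger U_2$ for the pairs of holonomies in Section~\ref{sec:lower}. For the phase ramps it equals $4(m-1)m^{-2}\sin^2(\delta\vartheta/2)$. For the non-Abelian pair it is at least $|U_{12}(2\pi)|^2/m$, and \eqref{eq:offdiag} applies.
\end{proof}

\section{Protocol-level algorithm}

The finite-range procedure is given below. A sweep costs $O(r^2m^3N)$ operations, so the total is $O(r^3m^3N\log N)$, whatever the ambient dimension.

\medskip
\hrule\smallskip
\begin{algorithmic}[1]
\Require overlaps $\widetilde M_{kl}$ for $1\le l-k\le r$, with indices modulo $N$
\State $T_k\gets\polar(\widetilde M_{k,k+1})^\dagger$ for all $k$
\For{$n=1$ to $\lceil20r\ln N\rceil$}
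 \State compute all currents $J_k$ from \eqref{eq:current}
 \State $T_k\gets T_k\exp(-J_k/2)$ for all $k$
\EndFor
\State \Return $\widehat U_\gamma^{(r)}=T_{N-1}\cdots T_0$
\end{algorithmic}
\smallskip\hrule
\medskip

The interpolating estimator requires a discrete Fourier transform and the solution of the linear equation $\dot\Psi=\dot Q\Psi$. The coefficient of that equation is known, so it can be integrated to any accuracy without further samples.

\section{Discussion}

Three separate resources limit the accuracy at finite range: the smoothness of the loop, the range of the overlaps and their precision. Improving one of them helps only until another becomes the bottleneck. In particular, no processing of adjacent overlaps on a uniform grid can improve on second order in the worst case.

The analytic results bear on how a calibration is reported. Eigenphases and Wilson traces are natural diagnostics because they are gauge-invariant. For the same reason they cannot detect the conjugation in \eqref{eq:conjugation}, which is the leading error in the corrected gate. Their convergence does not certify a feed-forward correction to the same accuracy.

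Some questions remain open. With freely placed samples, we have shown only that the best exponent for the matrix lies between $\max\{a/2,\pi a/(\pi+a)\}$ and $a$; the ratio of these bounds tends to one as $a\to0$. We have not determined the least ambient dimension in which the order barrier holds. Nor have we treated a range $r$ that grows with $N$, or random data errors.

\section{Conclusion}

From overlaps of range $r$, a non-Abelian holonomy can be estimated to order $\min(s,2r)$ by an explicit covariant refinement of the polar product, and in general to no higher order. For analytic loops on a uniform grid, the optimal errors are of order $N^{-2}e^{-aN/2}$ for the matrix and $N^{-1}e^{-aN}$ for its spectrum. These rates also fix the best worst-case performance of feed-forward correction from the same data.

\appendix
\section{Proof details}
\label{app:residual}

This appendix proves Lemma~\ref{lem:residual}. By translation we may take $k=0$. Define
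\[
 \mathcal B(f,g)=\sum_{j\le0<l}w_{l-j}\bigl[f(jh)^\dagger g(lh)-f(lh)^\dagger g(jh)\bigr].
\]
The matrix to be bounded is $\frac12\mathcal B(\Psi,\Psi)$.

\subsection{The current on polynomials}

Let $\kappa(z)=z/(1-e^{-z})=\sum_{n\ge0}\kappa_nz^n$. We claim that for scalar monomials $f=t^\mu$ and $g=t^\nu$ with $\mu+\nu\le2r$,
\begin{equation}
 \mathcal B(f,g)=\sum_{n\ge0}\kappa_nh^{n+1}\frac{\dd^n}{\dd t^n}\bigl(f^\dagger\dot g-\dot f^\dagger g\bigr)\Big|_{t=0}.
 \label{eq:polynomial}
\end{equation}
Take $f=e^{xt/h}$ and $g=e^{yt/h}$ with $x,y$ real and small. The right side of \eqref{eq:polynomial} is then $(y-x)\kappa(x+y)$. Summing a geometric series, the left side is
\[
 \sum_{n=1}^rw_n(e^{ny}-e^{nx})\frac{1-e^{-n(x+y)}}{1-e^{-(x+y)}}
 =(y-x)\,\kappa(x+y)\,\frac{S(y)-S(x)}{y^2-x^2},
\]
where $S(z)=\sum_nw_n(2\cosh nz-2)$. The function $S$ is even, and $S(z)=z^2+O(z^{2r+2})$ by \eqref{eq:weights}. The last quotient is therefore one plus terms of total degree at least $2r$. Hence the two sides agree through total degree $2r$. Comparing the coefficients of $x^\mu y^\nu$ proves the claim.

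\subsection{An almost parallel polynomial}

Differentiating $\dot\Psi=\dot P\Psi$ shows that the first $q$ derivatives of $\Psi$ are bounded by constants. Let $p_0$ be the Taylor polynomial of $\Psi$ of degree $q-1$ at $0$, and put $R_0=\Psi-p_0$. Then $R_0=O(|t|^q)$ and, almost everywhere, $\dot R_0=O(|t|^{q-1})$. Expanding $\Psi^\dagger\dot\Psi=0$ gives
\begin{equation}
 p_0^\dagger\dot p_0+\Psi(0)^\dagger\dot R_0=-R_0^\dagger\dot p_0-(\Psi-\Psi(0))^\dagger\dot R_0=O(|t|^q)
 \label{eq:horizontal}
\end{equation}
for $|t|\le1$. The polynomial $p_0^\dagger\dot p_0$ has bounded coefficients and is $O(|t|^{q-1})$. It therefore equals $\Lambda t^{q-1}+O(|t|^q)$ for a bounded matrix $\Lambda$. Put
\[
 p=p_0-\Psi(0)\Lambda\,t^q/q,\qquad R=\Psi-p .
\]
Then $p^\dagger\dot p=O(|t|^q)$ and $R=O(|t|^q)$. By \eqref{eq:horizontal}, $\Psi(0)^\dagger\dot R=\Psi(0)^\dagger\dot R_0+\Lambda t^{q-1}=O(|t|^q)$. Integration gives $\Psi(0)^\dagger R=O(|t|^{q+1})$.

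\subsection{Completion of the proof}

For $|t|,|t'|\le rh$, both $\Psi(t)$ and $p(t')$ equal $\Psi(0)+O(h)$. Hence
\[
 \Psi(t)^\dagger\Psi(t')-p(t)^\dagger p(t')=\Psi(t)^\dagger R(t')+R(t)^\dagger p(t')=O(h^{q+1}),
\]
and so $\mathcal B(\Psi,\Psi)=\mathcal B(p,p)+O(h^{q+1})$.

The expression $\mathcal B(p,p)$ is a polynomial in $h$ with bounded coefficients. Since $q\le2r$, identity \eqref{eq:polynomial} shows that its part of degree at most $q$ is
\[
 \sum_{n=0}^{q-1}\kappa_nh^{n+1}\frac{\dd^n}{\dd t^n}\bigl(p^\dagger\dot p-\dot p^\dagger p\bigr)\Big|_{t=0}.
\]
This vanishes because $p^\dagger\dot p=O(|t|^q)$. Thus $\mathcal B(\Psi,\Psi)=O(h^{q+1})$. \qed

\begin{thebibliography}{99}
\bibitem{Berry} M.~V. Berry, Quantal phase factors accompanying adiabatic changes, \emph{Proc. R. Soc. Lond. A} \textbf{392}, 45 (1984).
\bibitem{WZ} F.~Wilczek and A.~Zee, Appearance of gauge structure in simple dynamical systems, \emph{Phys. Rev. Lett.} \textbf{52}, 2111 (1984).
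\bibitem{Bruzzese} N.~J. Bruzzese, A gauge-covariant theoretical framework for non-Abelian holonomy estimation and feed-forward correction in time-bin photonic qudits, arXiv:2605.26697 (2026).
\bibitem{MV} N.~Marzari and D.~Vanderbilt, Maximally localized generalized Wannier functions for composite energy bands, \emph{Phys. Rev. B} \textbf{56}, 12847 (1997).
\bibitem{Harland} D.~Harland, Approximating the parallel transport of an induced connection, arXiv:2204.04032 (2022).
\bibitem{Zhang} H.~Zhang, Second-order steps, spectral accuracy: discrete parallel transport of invariant subspaces, arXiv:2610.34494 (2026).
\bibitem{Lihm} J.-M. Lihm, M.~Ghim, S.-J. Hong and C.-H. Park, Accurate calculation of Wannier centers, position matrix, and composite operators using translationally equivariant and higher-order finite differences, arXiv:2604.22614 (2026).
\bibitem{SS} M.~Stengel and N.~A. Spaldin, Accurate polarization within a unified Wannier function formalism, \emph{Phys. Rev. B} \textbf{73}, 075121 (2006).
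\bibitem{TW} L.~N. Trefethen and J.~A.~C. Weideman, The exponentially convergent trapezoidal rule, \emph{SIAM Rev.} \textbf{56}, 385 (2014).
\bibitem{IBC} J.~F. Traub, G.~W. Wasilkowski and H.~Wo\'zniakowski, \emph{Information-Based Complexity} (Academic Press, 1988).
\bibitem{BD} R.~Bhatia and C.~Davis, A bound for the spectral variation of a unitary operator, \emph{Linear Multilinear Algebra} \textbf{15}, 71 (1984).
\bibitem{Kato} T.~Kato, On the adiabatic theorem of quantum mechanics, \emph{J. Phys. Soc. Jpn.} \textbf{5}, 435 (1950).
\bibitem{Lehmer} D.~H. Lehmer, Interesting series involving the central binomial coefficient, \emph{Amer. Math. Monthly} \textbf{92}, 449 (1985).
\end{thebibliography}

\end{document}
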